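\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\wgt}{\operatorname{wgt}}
\newcommand{\Mwgt}{\operatorname{Mwgt}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Gt}{\mathbf{G}_2}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}

\title[L-S category of $\Spin(9)$]{A short computation of the Lusternik--Schnirelmann category of $\Spin(9)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
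We give a new proof of the theorem of Iwase and Kono that
$\cat(\Spin(9))=\Mwgt(\Spin(9);\F_2)=8>6=\wgt(\Spin(9);\F_2)$.
The lower bound is one application of the Cartan formula in the cohomology of $\SO(9)$.
For the upper bound, obstruction theory shows that a $29$-dimensional subspace has category at most $7$ in $\Spin(9)$.
Multiplying it by a $7$-sphere settles the prime $2$, and conjugating $\U(4)$ settles the odd primes.
The proof needs no cone decomposition of $\Spin(7)$, no higher Hopf invariants and no bar spectral sequence.
\end{abstract}
\maketitle

\section*{Introduction}

A map $f:Z\to X$ has category $\cat(f)\le k$ if $Z$ is a union of $k{+}1$ open sets on which $f$ is null-homotopic. The L-S category $\cat(X)$ is the category of the identity.
Write
\[
E^{k+1}(\Omega X)\longrightarrow P^k(\Omega X)\xrightarrow{\ e_k\ }X
\]
for the $k$-th Ganea fibration of a connected complex $X$.
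Its total space is the $k$-th projective space of $\Omega X$, and its fibre is the join of $k{+}1$ copies of $\Omega X$.
For paracompact $Z$, we have $\cat(f)\le k$ if and only if $f$ lifts to $P^k(\Omega X)$, and also if and only if $(f,\dots,f):Z\to X^{k+1}$ can be deformed into the fat wedge (see \cite{Svarc,CLOT}).

\begin{defn}[\cite{Rudyak,Strom,IK}]
Consider $e_k^*:H^*(X;\F_2)\to H^*(P^k(\Omega X);\F_2)$.
\begin{enumerate}
\item $\wgt(X;\F_2)$ is the least $k$ for which $e_k^*$ is injective.
\item $\Mwgt(X;\F_2)$ is the least $k$ for which $e_k^*$ has a left inverse commuting with all cohomology operations.
\end{enumerate}
\end{defn}

The first number is at least the mod $2$ cup-length, and
\[
\wgt(X;\F_2)\le\Mwgt(X;\F_2)\le\cat(X).
\]

Iwase, Mimura and Nishimoto \cite{IMN} obtained $\cat(\Spin(7))=5$ and $\cat(\Spin(8))=6$ from an explicit cone decomposition of $\Spin(7)$.
Iwase and Kono \cite{IK} then proved $\cat(\Spin(9))=8$; see also \cite{Iwase}.
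For the upper bound they carry the vanishing of a higher Hopf invariant through every stage of that decomposition, by means of a general estimate for principal bundles.
For the lower bound they use the Steenrod action on $H_*(\Omega\Spin(9);\F_2)$, the bar spectral sequence, and partial products in the projective spaces.

The present paper reaches the same result from classical facts about Lie groups. The general tools are obstruction theory, localization, and one application of simply connected surgery.
The bundle estimate of \cite{IK} is neither used nor reproved.

\section{Main results}

From now on $X=\Spin(9)$, $P^k=P^k(\Omega X)$ and $E^{k+1}=E^{k+1}(\Omega X)$.
We begin with the upper bound at the prime $2$.

\begin{thm}\label{thm:local}
After localization at $2$, the map $e_8:P^8\to X$ has a right homotopy inverse.
\end{thm}

The next statement is proved independently of Theorem \ref{thm:local}.

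\begin{thm}[Iwase--Kono \cite{IK}]\label{thm:weights}
$\Mwgt(X;\F_2)\ge 8$ and $\wgt(X;\F_2)=6$.
\end{thm}

A short argument for the odd primes then gives the main theorem.

\begin{thm}[Iwase--Kono \cite{IK}]\label{thm:main}
$\cat(\Spin(9))=\Mwgt(\Spin(9);\F_2)=8$.
\end{thm}

\begin{rem}
Three ideas are kept from \cite{IK}: the use of the bundle $X\to S^{15}$, the vanishing of $\pi_{14}$ of a fourfold join of loop spaces, and the fact that the top class of $X$ is a value of $Sq^4$ in $P^7$. We prove the last two in the form we need.
Applying squares to the diagonal map goes back to Schweitzer \cite{Schweitzer}, and the fibrewise join to \v{S}varc \cite{Svarc}.
In Section \ref{sec:final}, the covering of $\U(4)$ follows Singhof \cite{Singhof}. The use of degree one maps of stably parallelizable manifolds is due to Rudyak \cite{Rudyak}, and we follow the surgery argument of Dranishnikov and Scott \cite{DS}.
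\end{rem}

\section{Subgroups and projective spaces}

Let $G\cong\Spin(7)$ be the stabilizer in $X$ of a unit spinor. It contains $\Gt$, and
\[
X/G=S^{15},\qquad \Gt\backslash G=S^7 .
\]
The central element $-1\in X$ acts antipodally on $S^{15}$.
The reduced integral homology of $\Gt$ is $\Z$ in degrees $3,11,14$, is $\Z/2$ in degrees $5,8$, and is zero otherwise (see \cite{Borel,MT}).

In the homology sequences of $(G,\Gt)$ and $(X,G)$, the boundary map is Pontryagin multiplication by the Hurewicz image of the characteristic element of the bundle.
For $(G,\Gt)$ this lies in $H_6(\Gt)=0$. Hence $H_{11}(G)=\Z$, $H_{12}(G)=\Z/2$, and
\begin{equation}\label{eq:homology}
H_{14}(G;\Z)=\Z,\qquad H^{12}(X;\Z)=H^{12}(G;\Z)=0 .
\end{equation}
For $(X,G)$ it also vanishes, because $\pi_{14}(G)$ is finite. Hence
\begin{equation}\label{eq:injective}
H_*(G;\F_2)\to H_*(X;\F_2)\quad\text{is injective.}
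\end{equation}
Since $\pi_6(\Gt)=\Z/3$ by \cite{Mimura}, there is a map $\gamma:S^7\to G$ whose projection to $\Gt\backslash G$ has degree $3$. The bundle map
\[
\theta:\Gt\times S^7\to G,\qquad \theta(g,s)=g\,\gamma(s),
\]
is therefore an isomorphism in mod $2$ homology.

We use a model of $P^k$ in which lifts can be multiplied; it is the standard construction of \cite{Milgram,Segal,Steenrod}.
The $(n{+}1)$-tuples of paths in $X$ that start at $1$ and have a common end point form a group under pointwise multiplication.
As $n$ varies they form a simplicial group.
Its realization, in compactly generated spaces, is a topological group, and the end point is a homomorphism to $X$.
The $k$-th simplicial skeleton is a bundle over $X$, and is a model for $e_k:P^k\to X$.
As the product of a $k$-simplex and an $l$-simplex has dimension $k+l$, we have
\begin{equation}\label{eq:product}
P^k\cdot P^l\subset P^{k+l}.
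\end{equation}

\begin{lem}\label{lem:fibre}
\begin{enumerate}
\item For $k\ge1$, the space $E^{k+1}$ is $(3k{+}1)$-connected, with $\pi_{3k+2}(E^{k+1})=\Z$ and $\pi_{3k+3}(E^{k+1})=0$.
\item $\pi_{13}(E^4)=\Z^4$ and $\pi_{14}(E^4)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Bott \cite{Bott}, $\Omega X$ is equivalent to a complex with only even cells, and with one cell in each of the dimensions $2$ and $4$.
Let $u$ generate $H^2(\Omega X;\Z)$.
The map $\CP^3\to\Omega X$ adjoint to $\Sigma\CP^3\subset\SU(4)=\Spin(6)\subset X$ is an isomorphism on $H^2$.
So the $4$-skeleton of $\Omega X$ is $\CP^2$, and $u^3\ne0$ modulo $3$.
Now $E^{k+1}\simeq\Sigma^k(\Omega X)^{\wedge(k+1)}$ has one bottom cell of dimension $3k{+}2$. Its next cells are $k{+}1$ cells of dimension $3k{+}4$, each attached by $\eta$. This proves (1).

In particular the $14$-skeleton of $E^4$ is equivalent to
\[
(S^{11}\cup_\eta e^{13})\vee S^{13}\vee S^{13}\vee S^{13}.
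\]
Its $\pi_{13}$ is $\Z^4$. Its $\pi_{14}$ is $\Z/12\oplus(\Z/2)^3$, generated by $\nu$ on $S^{11}$ and by $\eta$ on the three spheres.
We must show that the attaching maps of the $15$-cells generate this group, and it suffices to do so modulo $2$ and modulo $3$.
Let $\iota$ be the bottom cohomology class.
Since $Sq^2$ detects $\eta$, and $Sq^4$ and $\mathcal P^1$ detect $\nu$, it is enough to check that
\[
\mathcal P^1\iota\ne0,\qquad \dim Sq^2H^{13}(E^4;\F_2)=3,\qquad Sq^4\iota\notin Sq^2H^{13}(E^4;\F_2).
\]
Omitting suspensions, write $\iota=u_1u_2u_3u_4$, where $u_i$ is $u$ in the $i$-th factor.
Then $\mathcal P^1\iota=\sum u_i^2\iota\neq0$.
Modulo $2$ the classes $u_i\iota$ are a basis of $H^{13}$, and for $I\subset\{1,2,3,4\}$,
\[
Sq^2\sum_{i\in I}u_i\iota=\sum_{i\in I,\ j\notin I}u_iu_j\iota,
\qquad
Sq^4\iota=\sum_{i<j}u_iu_j\iota .
\]
The first expression vanishes for just two sets $I$, so $Sq^2$ has rank $3$. It has at most four terms, while the second has six.
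\end{proof}

Since $\cat(S^7)=1$, and since $\dim\Gt=14$ and $E^5$ is $13$-connected, we may fix lifts
\begin{equation}\label{eq:lifts}
a:S^7\to P^1\ \text{ of }\gamma,\qquad c:\Gt\to P^4\ \text{ of the inclusion.}
\end{equation}

\section{Proof of Theorem \ref{thm:local}}

\begin{lem}\label{lem:lift}
Let $f:Z\to X$ be a map from a finite complex.
\begin{enumerate}
\item If $\dim Z\le13$, then $f$ lifts to $P^3$.
\item If $\dim Z\le29$ and $H^{28}(Z;\Z)=0$, then $f$ lifts to $P^7$.
\end{enumerate}
\end{lem}

\begin{proof}
The class $\iota\in H^{11}(E^4;\Z)$ transgresses into $H^{12}(X;\Z)=0$, so it extends to a map $P^3\to K(\Z,11)$.
Let $W$ be the homotopy fibre of this map.
The fibre $\Phi$ of the composite $W\to P^3\to X$ is the $11$-connected cover of $E^4$.
By Lemma \ref{lem:fibre} it is $12$-connected, which proves (1).

Moreover $\pi_{13}(\Phi)=\Z^4$ and $\pi_{14}(\Phi)=0$, so $\Phi$ is obtained from $\bigvee_4S^{13}$ by attaching cells of dimension at least $15$.
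Thus $\Phi*\Phi\simeq\Sigma\Phi\wedge\Phi$ is obtained from $\bigvee_4\Sigma^{14}\Phi$ by attaching cells of dimension at least $29$.
By the suspension theorem it is $26$-connected, with $\pi_{27}=\Z^{16}$ and $\pi_{28}=0$.
In case (2) there is therefore no obstruction to lifting $f$ to the fibrewise join $W*_XW$.
Hence $Z$ is a union of two open sets on which $f$ lifts to $W$, and so to $P^3$.
Each of them is covered by four open sets on which $f$ is null-homotopic, and so $\cat(f)\le7$.
\end{proof}

Lift the characteristic map of the top cell of $X/G$ to $\chi:(D^{15},S^{14})\to(X,G)$.
Then $(d,g)\mapsto\chi(d)g$ is a relative homeomorphism $(D^{15},S^{14})\times G\to(X,G)$.
Put
\[
R=G\cup\chi(D^{15})\,\Gt\subset X .
\]
Since $\dim G=21$, this space is equivalent to a finite complex of dimension $29$, and $H^{28}(R;\Z)\cong H^{13}(\Gt;\Z)=0$.
By Lemma \ref{lem:lift}, its inclusion has a lift $r:R\to P^7$.
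We will combine $r$ and $a$, and the following is the only compatibility needed.

\begin{lem}\label{lem:glue}
The two maps $\Gt\times S^7\times S^7\to P^8$ which send $(g,s,t)$ to
\[
r\bigl(g\gamma(s)\bigr)\,a(t)\qquad\text{and}\qquad r\bigl(g\gamma(s)\gamma(t)\bigr)
\]
are homotopic.
\end{lem}

\begin{proof}
Let $V$ be the $13$-skeleton of $G$.
The obstruction to deforming $(s,t)\mapsto\gamma(s)\gamma(t)$ into $V$ is the image in $H_{14}(G,V)\cong\pi_{14}(G,V)$ of the Pontryagin square of $\gamma_*[S^7]$.
This square is zero, because $H_*(G;\mathbb Q)$ is an exterior algebra and $H_{14}(G;\Z)=\Z$.
Let $m:S^7\times S^7\to V$ be the deformed map, and let $b:V\to P^3$ lift the inclusion, by Lemma \ref{lem:lift}.

Two maps $Z\to P^k$ which become homotopic in $X$ are homotopic, provided that $H^i(Z;\pi_i(E^{k+1}))=0$ for all $i$.
We apply this three times, using Lemma \ref{lem:fibre}.
\begin{enumerate}
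\item[(i)] On $\Gt\times S^7$, we have $r(g\gamma(s))\simeq c(g)a(s)$ in $P^7$.
Indeed the domain has dimension $21$, and $E^8$ is $22$-connected.
\item[(ii)] On $S^7\times S^7$, we have $a(s)a(t)\simeq b(m(s,t))$ in $P^3$.
Indeed $\pi_7(E^4)=\pi_{14}(E^4)=0$.
\item[(iii)] On $\Gt\times V$, we have $c(g)b(v)\simeq r(gv)$ in $P^8$.
Indeed the domain has dimension at most $27$, and the only non-zero homotopy group of $E^9$ up to that degree is $\pi_{26}=\Z$. By the K\"unneth formula and \eqref{eq:homology}, $H^{26}(\Gt\times V;\Z)\cong H^{12}(V;\Z)=0$.
\end{enumerate}
By \eqref{eq:product}, these give homotopies in $P^8$:
\begin{align*}
r(g\gamma(s))\,a(t)&\simeq c(g)\,a(s)\,a(t)\simeq c(g)\,b(m(s,t))\\
&\simeq r(g\,m(s,t))\simeq r(g\gamma(s)\gamma(t)).\qedhere
\end{align*}
\end{proof}

Define $\mu:G\times S^7\to G$ by $\mu(g,t)=g\gamma(t)$, and form
\[
Q=G\cup_\mu(R\times S^7).
\]
The inclusion of $G$ and the map $(p,t)\mapsto p\gamma(t)$ on $R\times S^7$ define $q:Q\to X$.
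On homology relative to $G$, it induces the same map as
\[
1\times\theta:(D^{15},S^{14})\times\Gt\times S^7\to(D^{15},S^{14})\times G .
\]
Hence $q$ is an isomorphism in mod $2$ homology.

On the two pieces of $Q$, the map $q$ has the lifts $r|_G$ and $r\cdot a:R\times S^7\to P^8$.
Lemma \ref{lem:glue} says that the maps $r\circ\mu$ and $r\cdot a$ on $G\times S^7$ become homotopic after composition with $\theta\times1$.
Since $\theta\times1$ is a $2$-local equivalence, they are homotopic as maps into the localization $P^8_{(2)}$.
By homotopy extension, the two lifts then glue to a map $\sigma:Q\to P^8_{(2)}$.

By \eqref{eq:injective}, the inclusion $G\times S^7\subset R\times S^7$ is injective in mod $2$ homology.
The Mayer--Vietoris sequence shows that $H_*(Q;\F_2)$ is generated by the images of the two pieces.
So $(e_8)_{(2)}\circ\sigma$ and $q$ agree in mod $2$ homology.
Thus the composite $Q_{(2)}\to P^8_{(2)}\to X_{(2)}$ is an equivalence, and Theorem \ref{thm:local} follows.\qed

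\section{Relative products}

In this section and the next, cohomology has coefficients in $\F_2$.
Let $Y=\SO(9)$. Its cohomology has a simple system of generators $x_1,\dots,x_8$ with $Sq^jx_i=\binom ij x_{i+j}$, where $x_i=0$ for $i\ge9$ (see \cite{Borel,MT}). That is,
\begin{gather*}
H^*(Y)=\F_2[x_1,x_3,x_5,x_7]/(x_1^{16},x_3^4,x_5^2,x_7^2),\\
Sq\,x_3=x_3+x_1^4+x_5+x_3^2,\qquad Sq\,x_5=x_5+x_3^2,\qquad Sq\,x_7=x_7+x_1^8 .
\end{gather*}
We regard maps to $Y$ as inclusions, using mapping cylinders.
For the double covering $X\to Y$, the pair $(Y,X)$ consists of the disc and sphere bundles of a line bundle.
Its Thom class $\xi\in H^1(Y,X)$ restricts to $x_1$.
Let $z$ generate $H^{36}(X)$.
Since $H^{37}(Y)=0$, the Thom isomorphism gives
\begin{equation}\label{eq:thom}
\delta z=\xi\cdot x_1^{15}x_3^3x_5x_7\quad\text{in }H^{37}(Y,X).
\end{equation}

Let $f:Z\to X$ be a map from a CW complex with $\cat(f)\le7$, and write $\xi$ also for its image in $H^1(Y,Z)$.
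By homotopy extension, the diagonal $Y\to Y^8$ is homotopic to a map $\Delta$ which sends $Z$ into the fat wedge.
For $v_1,\dots,v_8\in\tilde H^*(Y)$, put
\[
\langle v_1,\dots,v_8\rangle=\Delta^*(v_1\times\dots\times v_8)\in H^*(Y,Z).
\]
This bracket is multilinear, obeys the Cartan formula, and restricts to $v_1\cdots v_8$ in $H^*(Y)$.
Each component of $\Delta$ is homotopic to the identity. So for $v\in\tilde H^*(Y)$,
\begin{equation}\label{eq:swap}
v\,\langle\dots,v_i,\dots\rangle=\langle\dots,vv_i,\dots\rangle=v_i\,\langle\dots,v,\dots\rangle .
\end{equation}

Let $M=v_1\cdots v_n$ be a formal monomial of length $n\ge9$ in the letters $x_1,x_3,x_5,x_7$. Put
\[
[M]=v_9\cdots v_n\,\langle v_1,\dots,v_8\rangle\in H^*(Y,Z).
\]
By \eqref{eq:swap}, any letter inside the bracket can be exchanged with any letter outside it.
These exchanges generate all permutations, so $[M]$ does not depend on the order of the letters.
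We extend $[-]$ linearly to sums of such monomials.

\begin{lem}\label{lem:rules}
\begin{enumerate}
\item If $M$ has length $7$, then $[x_5^2M]=[x_3^4M]=0$.
\item If $M$ has length at least $8$, then $[x_1M]=\xi\cdot M$, where $M$ is evaluated in $H^*(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use \eqref{eq:swap} to put the letters of $M$ in seven places, and $x_5^2=0$ or $x_3^4=0$ in the eighth.
For (2), keep $x_1$ outside the bracket. Then $[x_1M]=x_1\cdot w$ for a class $w\in H^*(Y,Z)$ which restricts to $M$.
Both $x_1\cdot w$ and $\xi\cdot M$ equal the product $\xi\cdot w$ of relative classes.
\end{proof}

\begin{prop}\label{prop:square}
If $\cat(f)\le7$, then $f^*z=Sq^4\tau$ for some $\tau\in H^{32}(Z)$.
\end{prop}

\begin{proof}
The class $[x_3^7x_5x_7]\in H^{33}(Y,Z)$ restricts to zero in $H^*(Y)$, so it is $\delta\tau$ for some $\tau\in H^{32}(Z)$.
By the Cartan formula, $Sq^4\delta\tau$ is the part of degree $37$ in
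\[
\bigl[(x_3+x_1^4+x_5+x_3^2)^7\,(x_5+x_3^2)\,(x_7+x_1^8)\bigr].
\]
The monomials of that degree which do not contain $x_1$ are $x_3^5x_5^3x_7$ and $x_3^{10}x_7$. Both contribute zero by Lemma \ref{lem:rules}(1).
By Lemma \ref{lem:rules}(2), a monomial $x_1M$ contributes zero unless $M=x_1^{15}x_3^3x_5x_7$, the only non-zero monomial in $H^{36}(Y)$.
The coefficient of $x_1^{16}x_3^3x_5x_7$ is $\binom74=35$, which is odd.
With \eqref{eq:thom} we get
\[
\delta Sq^4\tau=\xi\cdot x_1^{15}x_3^3x_5x_7=\delta f^*z .
\]
So $Sq^4\tau-f^*z$ lies in the image of $H^{36}(Y)\to H^{36}(X)\to H^{36}(Z)$.
This image is zero, because $X\to Y$ has degree $2$.
\end{proof}

\section{Proof of Theorem \ref{thm:weights}}

By Borel \cite{Borel}, $H^*(X)=\F_2[x_3]/(x_3^4)\otimes\Lambda(x_5,x_7,x_{15})$.
In particular $H^{32}(X)=0$, and the cup-length is $6$.

Suppose that $k\le7$ and that $\phi$ is a left inverse of $e_k^*$ commuting with $Sq^4$.
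Proposition \ref{prop:square} gives $e_k^*z=Sq^4\tau$. Hence $z=Sq^4\phi(\tau)=0$, a contradiction.
Thus $\Mwgt(X;\F_2)\ge8$.

It remains to show that $e_6^*$ is injective.
By Poincar\'e duality, every non-zero ideal of $H^*(X)$ contains $z$.
So it suffices to find a map of odd degree from a closed manifold to $X$ which lifts to $P^6$.

Let $L=(S^8\times S^7)/\{\pm1\}$, where $S^7\subset S^8\subset\mathbb R^9$. Define $\lambda:L\to X$ by Clifford multiplication, $\lambda[v,w]=vw$.
On the open set $w\ne-v$, we move $w$ to $v$ along the shortest arc. On the open set $w\ne v$, we move it to $-v$.
Both deformations make $\lambda$ constant, so $\lambda$ lifts to $P^1$.

The map $(v,w)\mapsto vwG\in S^{15}$ is odd in each variable.
Hence $L\to S^{15}$ covers a map $\RP^8\times\RP^7\to\RP^{15}$ which pulls the generator of $H^1$ back to the sum $t_1+t_2$ of the two generators.
As in the classical Hopf--Stiefel argument, we compute $(t_1+t_2)^{15}=\binom{15}{7}t_1^8t_2^7\neq0$.
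So $L\to S^{15}$ has odd degree, and so does the bundle map $L\times G\to X$, $(l,g)\mapsto\lambda(l)g$.
Composing with $1\times\theta$ gives a map of odd degree
\[
L\times\Gt\times S^7\to X,\qquad(l,g,s)\mapsto\lambda(l)\,g\,\gamma(s).
\]
By \eqref{eq:product} and \eqref{eq:lifts}, it lifts to $P^1\cdot P^4\cdot P^1\subset P^6$.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}

By Theorem \ref{thm:weights}, we have only to prove $\cat(X)\le8$. The next lemma takes care of the odd primes.

\begin{lem}\label{lem:odd}
There is a closed parallelizable manifold $N$ with a map $h:N\to X$ of degree $16$ such that $\cat(h)\le4$.
\end{lem}

\begin{proof}
Let $K\subset X$ be the inverse image of $\U(4)\subset\SO(8)\subset\SO(9)$. It is a connected subgroup of maximal rank.
Let $K$ act on itself by conjugation, and put
\[
N=X\times_KK,\qquad h[g,k]=gkg^{-1}.
\]
Write the Lie algebra of $X$ as $\mathfrak k\oplus\mathfrak m$, where $\mathfrak m=\mathfrak k^\perp$.
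The tangent bundle of $N$ is associated with the $K$-module $\mathfrak k\oplus\mathfrak m$. It is trivial because this module extends to $X$.

The degree is found as in Weyl's integration formula.
Let $t$ be a topological generator of a maximal torus $T\subset K$.
Then $h^{-1}(t)$ corresponds to the fixed set of $T$ in $X/K$. Its cardinality is the quotient $384/24=16$ of the orders of the Weyl groups.
At each of these points the Jacobian is $\det(\Ad(k^{-1})-1\mid\mathfrak m)$. This is positive, since $\Ad(k^{-1})$ acts on $\mathfrak m$ as a sum of non-trivial plane rotations.

Finally choose five distinct points $\zeta_0,\dots,\zeta_4$ of the unit circle.
Let $K_i$ be the set of elements of $K$ whose image in $\U(4)$ does not have $\zeta_i$ as an eigenvalue.
These open sets cover $K$.
A branch of the logarithm on $S^1\setminus\{\zeta_i\}$ deforms the image of $K_i$ to $1\in\U(4)$, equivariantly under conjugation.
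This lifts to an equivariant deformation of $K_i$ in $K$ into the central subgroup $\{\pm1\}$.
So $h$ is null-homotopic on each $X\times_KK_i$.
\end{proof}

Consider the degree homomorphism on framed bordism,
\[
\Omega^{\mathrm{fr}}_{36}(P^8)\xrightarrow{\ (e_8)_*\ }\Omega^{\mathrm{fr}}_{36}(X)\longrightarrow H_{36}(X;\Z)=\Z .
\]
The second arrow is onto, because $X$ is parallelizable.
The first is onto after localization at $2$, by Theorem \ref{thm:local}.
So the image contains an odd number. By Lemma \ref{lem:odd} it also contains $16$, and hence it contains $1$.
Thus there is a closed framed manifold $M$ with a map $f:M\to X$ of degree one which lifts to $P^8$.
The framing makes $f$ a normal map.

We now use the fundamental theorem of simply connected surgery \cite{Browder}. It says that a degree one normal map between closed smooth manifolds of dimension $4n\ge8$, with simply connected target and equal signatures, can be made a homotopy equivalence by surgeries on spheres of dimension at most $2n$.
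Here both signatures vanish, since both manifolds are stably parallelizable.
The trace of the surgeries is obtained from $M$, up to homotopy, by attaching cells of dimension at most $19$.
As $E^9$ is $25$-connected, the lift of $f$ extends over the trace.
At the other end we obtain a homotopy equivalence $M'\to X$ which lifts to $P^8$.
Therefore $\cat(X)\le8$, and
\[
8\le\Mwgt(\Spin(9);\F_2)\le\cat(\Spin(9))\le8 .
\]
Theorem \ref{thm:main} is proved.\qed

\end{document}
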